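\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title[Extended Box Realizations]{The Number of Extended Box Realizations of a Two-Port Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended box is a network of $N$ resonators coupled along a ladder
graph. Its synthesis is an inverse spectral problem for symmetric
matrices, whose solutions have been counted by computer for small $N$.
We prove that, for every $N\ge3$, a generic response has exactly
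$(N-2)!!$ complex realizations up to signs. Every real response has a
real realization when $N$ is odd or $N\le6$. For the other even $N$ we
prove this under an explicit definiteness condition. For $N=5$ and all
$N\ge7$, the realizations cannot be computed by square roots.
\end{abstract}
\maketitle

\section{Introduction}

Coupling matrix synthesis is the algebraic step in the design of a
microwave filter~\cite{AW,SB}. A network of $N$ coupled resonators is
described by a symmetric $N\times N$ matrix $M$. If the two ports are
attached to the first and the last resonator, the behavior of the network
is governed by its \emph{response}
$$Y_M(x)=\begin{pmatrix}Y_{11}&Y_{12}\\ Y_{12}&Y_{22}\end{pmatrix}
=(e_1,e_N)^{\top}(x-M)^{-1}(e_1,e_N).$$
The shape of the device dictates which pairs of resonators can be coupled.

\begin{prob}\label{synth}
Given a response $Y$ and a graph on $\{1,\dots,N\}$, find the symmetric
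matrices $M$ with $Y_M=Y$ whose off-diagonal entries vanish outside the
edges of the graph.
\end{prob}

Such a matrix is called a \emph{realization} of $Y$. Two realizations are
\emph{equivalent} if they are conjugate by a matrix
$\operatorname{diag}(1,\pm1,\dots,\pm1,1)$. For a path from $1$ to $N$,
Problem \ref{synth} is the classical inverse problem for Jacobi matrices.
For the folded network it is solved by an explicit sequence of plane
rotations~\cite{Ca}.

Cameron, Harish and Radcliffe~\cite{CHR} introduced the \emph{extended
box} in order to build filters with asymmetric responses without diagonal
couplings. Its graph is a ladder with the ports at opposite corners:
$$\begin{array}{ccccccccc}
1&\text{---}&3&\text{---}&5&\text{---}&\cdots&\text{---}&N-1\\
|&&|&&|&&&&|\\
2&\text{---}&4&\text{---}&6&\text{---}&\cdots&\text{---}&N
\end{array}$$
For odd $N$ we let the ladder end with a triangle. Thus, for $N\ge3$, we put
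$$k=\lfloor N/2\rfloor,\qquad n=N-1-k,$$
and denote by $\Gamma_N$ the graph with the edges $\{i,i+2\}$ for
$1\le i\le N-2$, $\{2j-1,2j\}$ for $1\le j\le k$, and $\{N-1,N\}$.
From now on, realizations are taken on $\Gamma_N$.

The distance between the ports is $k$. So every realization is
\emph{admissible}, by which we mean a symmetric $N\times N$ matrix $A$ with
$(A^i)_{1N}=0$ for $i<k$. We consider only responses of admissible
matrices, and call a response \emph{real} if the matrix can be chosen
real. These responses depend on $2N-1+n$ parameters, and so do the matrices
supported on $\Gamma_N$.

\begin{prob}\label{count}
How many equivalence classes of complex realizations does a generic
response have?
\end{prob}

This number is known as the reduced order of the network. Cameron,
Faug\`ere, Rouillier and Seyfert~\cite{CFS,CFRS} used Gr\"obner bases to
find all realizations for a given $N$; see also the survey by Seyfert and
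Bila~\cite{SB}. Computations of this kind give the reduced orders $48$ for
$N=8$ and $384$ for $N=10$. We know of no earlier result for general $N$.

Only real realizations correspond to lossless devices, and they may be a
small part of the total. For instance, $16$ of them are reported for
filters with $N=8$ in~\cite{CFS}.

\begin{prob}\label{real}
Does every real response have a real realization?
\end{prob}

We solve Problem \ref{count} for all $N$. The answer is
$$(N-2)!!=(N-2)(N-4)(N-6)\cdots$$
(Theorem \ref{main}). We answer Problem \ref{real} affirmatively for all
odd $N$ (Theorem \ref{odd}) and for $N=4,6$ (Corollary \ref{six}). For even
$N\ge8$ we obtain real realizations only under an additional open
condition (Theorem \ref{even}); we do not settle Problem \ref{real} for
these $N$ without it. Finally, for $N=5$ and $N\ge7$ we show that no
sequence of annihilating rotations, such as the one for the folded network,
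can synthesize the extended box (Theorem \ref{sqrt}). None of the proofs
uses computer calculations.

A realization turns out to be determined by one polynomial, subject to the
vanishing of $k$ Gram determinants. These determinants are far from
generic, but they have as many common zeros as generic polynomials with the
same supports. The count then becomes a mixed volume of sums of
hypersimplices. The relation between Krylov flags and the permutohedron
which underlies this step goes back to De Mari, Procesi and
Shayman~\cite{DPS}, and mixed volumes of hypersimplices on a common ground
set are the mixed Eulerian numbers of Postnikov~\cite{Po}. The lower bounds
on the number of real solutions come from the parity of two of our mixed
volumes.

\section{Responses and pencils of polynomials}

In this section, we model a response on a space of polynomials and
replace Problem \ref{synth} by a system of $k$ equations on $\PP^k$.
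We write $\Pi_d$ for the space of complex polynomials of degree at most
$d$, with $\Pi_{-1}=0$. All scalar products are bilinear.

Call a response \emph{regular} if $Y_{22}$ has $N$ distinct poles
$\lambda_1,\dots,\lambda_N$ and $Y_{12}$ vanishes at infinity to order
exactly $k$. Let $A$ be a symmetric matrix with a regular response, and let
$\chi(x)=\prod(x-\lambda_i)$. Then $A$ has an orthonormal basis of
eigenvectors $\psi_i$, whose last coordinates $v_i$ are nonzero. We
identify $V=\Pi_{N-1}$ with $\C^N$ by
$f\mapsto\sum f(\lambda_i)\psi_i/(\chi'(\lambda_i)v_i)$. The scalar product
becomes
\begin{equation}\label{form}
\ip fg=\ell(fg),\qquad \ell(f)=\sum_{i=1}^N\mu_if(\lambda_i),\qquad
\mu_i=(\chi'(\lambda_i)v_i)^{-2},
\end{equation}
and $A$ becomes the operator $T$ of multiplication by $x$ modulo $\chi$.
Let $u,v\in V$ correspond to $e_1,e_N$. By Lagrange's formula,
$\ip fv=\sum f(\lambda_i)/\chi'(\lambda_i)$ is the coefficient of $x^{N-1}$
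in $f$. Hence, for $f\ne0$,
\begin{equation}\label{deg}
\deg f=N-1-\min\{d\ge0:\ip{T^df}v\ne0\}.
\end{equation}
In particular, $u$ is a multiple of a monic polynomial $P$ of degree $n$.
We have $Y_{12}=u/\chi$, and the roots of $P$ are called the
\emph{transmission zeros}.

Conversely, take distinct $\lambda_i$, nonzero $\mu_i$ and a monic $P$ of
degree $n$. Define $\ell$ and $T$ as above, and suppose that neither $P$
nor the vector representing the coefficient of $x^{N-1}$ is isotropic.
Normalizing these two vectors, we get $u$, $v$ and a regular response. It
is determined up to the sign of $Y_{12}$, which does not affect the number
of realizations, and it does not change when $\mu$ is rescaled.

\begin{defn}
Let $\mathcal R\subset\C^N\times\PP^{N-1}\times\C^n$ be the open set of
these triples $(\lambda,\mu,P)$. A statement holds for a generic response
if it holds on a nonempty Zariski open subset of $\mathcal R$.
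\end{defn}

Any two symmetric matrices with the same regular response give the same
$V$, $T$, $u$ and $v$. Since $v$ is cyclic, the identification of $\C^N$
with $V$ is unique. Therefore realizations $M$ correspond bijectively to
orthonormal bases $f_1=u,f_2,\dots,f_N=v$ of $V$ such that
$M_{il}=\ip{Tf_i}{f_l}$ is supported on the diagonal and on the edges of
$\Gamma_N$. Equivalence means changing the signs of $f_2,\dots,f_{N-1}$.
The support condition says that $M_{il}=0$ for $|i-l|>2$ and
\begin{equation}\label{ladder}
M_{2j,2j+1}=0,\qquad 1\le j\le k-1.
\end{equation}
Let $\mathcal M$ be the linear space of all such matrices, and let
$d_i=\lceil(N-i)/2\rceil$ be the distance from $i$ to $N$ in $\Gamma_N$.

\begin{lem}\label{gen}
Every realization of a generic response satisfies $M_{i,i+2}\ne0$ for
$i\le N-2$, and $\deg f_i=N-1-d_i$ for all $i$.
\end{lem}

\begin{proof}
The conditions $M_{i,i+2}\ne0$ and $(M^{d_i})_{iN}\ne0$ hold for the
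adjacency matrix of $\Gamma_N$. So they fail only on a proper algebraic
subset of $\mathcal M$. A matrix gives finitely many points of
$\mathcal R$, and $\dim\mathcal M=2N-1+n=\dim\mathcal R$. Hence a generic
response has no realization in that subset. Now apply \eqref{deg}.
\end{proof}

Let $H=(\Pi_{2N-2})^*$. The next definitions make sense for any monic $P$
of degree $n$ and any $\ell\in H$, with $\ip fg=\ell(fg)$. For
$W\in\Pi_k$, let $g_1,\dots,g_N$ be the first $N$ terms of the sequence
$$P,\ W,\ xP,\ xW,\ x^2P,\ x^2W,\ \dots$$
Then $g_1,\dots,g_{N-1}\in\Pi_{N-2}$ and $g_N\in V$. If $N$ is odd, then
$\deg g_N=N-1$. Put
$$F_i=\Span(g_1,\dots,g_i),\qquad F'_{2j+1}=\Span(g_1,\dots,g_{2j},g_{2j+2}).$$

\begin{defn}\label{sol}
For $0\le j\le k$, let $D_j$ be the Gram determinant of
$g_1,\dots,g_{2j}$, so that $D_0=1$. For $0\le j\le k-1$, let
$E_j=\det\ip{g_a}{g_b}$, where $a=1,\dots,2j+1$ and $b=1,\dots,2j,2j+2$.
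A point $[W]\in\PP(\Pi_k)$ is a solution for $(P,\ell)$ if
$$E_0=\dots=E_{k-1}=0,\qquad D_1\cdots D_k\ne0.$$
\end{defn}

Suppose that $D_1\cdots D_k\ne0$. For $j\le k-1$, let $p_j$ and $w_j$ be
the orthogonal projections of $x^jP$ and $x^jW$ onto $F_{2j}^\perp$. Then
\begin{equation}\label{schur}
E_j=D_j\ip{p_j}{w_j},\qquad
D_{j+1}=D_j\big(\ip{p_j}{p_j}\ip{w_j}{w_j}-\ip{p_j}{w_j}^2\big).
\end{equation}
Since $xw_{j-1}-w_j\in F_{2j}$, we also have
\begin{equation}\label{shift}
\ip{xw_{j-1}}{p_j}=\ip{w_j}{p_j},\qquad 1\le j\le k-1.
\end{equation}

\begin{lem}\label{bij}
For a generic response, $M\mapsto[f_2]$ is a bijection between the
equivalence classes of realizations and the solutions for $(P,\ell)$.
At each solution, the polynomials $p_jw_j$, $0\le j\le k-1$, are linearly
independent.
\end{lem}

\begin{proof}
Note that $Tg_i=g_{i+2}$ for $i\le N-2$, for any $W\in\Pi_k$.

Given a realization, put $W=f_2$. By Lemma \ref{gen}, $\deg W=k$, and
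induction on $i$ gives $F_i=\Span(f_1,\dots,f_i)$. So all $D_j$ are
nonzero, $p_j$ is a nonzero multiple of $f_{2j+1}$, and $w_j$ is a nonzero
vector of $\Span(f_{2j+1},f_{2j+2})$. We have $w_0=f_2$. If $w_{j-1}$ is a
multiple of $f_{2j}$, then \eqref{ladder} and \eqref{shift} give
$\ip{w_j}{p_j}=0$, so $w_j$ is a multiple of $f_{2j+2}$. Thus $[W]$ is a
solution. The polynomials $p_jw_j$ are independent because their degrees
$$2N-2-d_{2j+1}-d_{2j+2}=N-1+2j$$
are distinct. The flag $(F_i)$ determines the basis $(f_i)$ up to signs,
so our map is injective.

Conversely, let $[W]$ be a solution. By \eqref{schur}, the vectors
$p_0,w_0,\dots,p_{k-1},w_{k-1}$ are pairwise orthogonal and not isotropic.
Normalize them to get $f_1=u,f_2,\dots,f_{2k}$. If $N$ is odd, complete
these to an orthonormal basis. Then $F_i=\Span(f_1,\dots,f_i)$ for all $i$.
Since $F_{N-1}=\Pi_{N-2}=v^\perp$, we may take $f_N=v$. The inclusions
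$TF_i\subset F_{i+2}$ and the symmetry of $T$ give $M_{il}=0$ for
$|i-l|>2$, and \eqref{shift} gives \eqref{ladder}.
\end{proof}

\section{Gram determinants and Newton polytopes}

In this section, we express the number of solutions as a mixed volume.
We first compute an intersection number on a compactification, and then
show that, for generic $\ell$, all of it is accounted for by simple
solutions.

\begin{notn}
For a finite set $J$, the hypersimplex $\Delta_j(J)\subset\R^J$ is the
convex hull of the indicator vectors of the $j$-element subsets. It is
parallel to the hyperplane $\R^J_0$ of vectors with zero sum. The mixed
volume $\MV$ of $|J|-1$ polytopes parallel to $\R^J_0$ is normalized by
$\MV(\Delta_1(J),\dots,\Delta_1(J))=1$, and equals $1$ if $|J|=1$.
Let $I=\{1,\dots,n\}$. For $e=0,1,2$, let $J$ be $I$, $I\cup\{a\}$,
$I\cup\{a,b\}$ respectively. If $J\ne\emptyset$, put
$$R_j=\Delta_j(I)+\Delta_{j+1}(J),\qquad
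\nu_e(n)=\MV(R_0,R_1,\dots,R_{n+e-2}).$$
\end{notn}

For the rest of this section, $e=1$ if $N$ is odd and $e=2$ if $N$ is
even. Thus $N=2n+e$ and $|J|=k+1$. Fix $P$ with distinct roots
$z_1,\dots,z_n$, and write
$$r=\frac WP=\alpha x+\beta+\sum_{i\in I}\frac{c_i}{x-z_i},$$
where $\alpha$ is absent if $N$ is odd. The $k+1$ coefficients are
homogeneous coordinates on $\PP(\Pi_k)$. Let $U$ be the torus on which
none of them vanishes. On $U$ the rational function $r$ has degree $k$, so
$g_1,\dots,g_{2k}$ are linearly independent. For $S\subset I$, let
$c_S=\prod_{i\in S}c_i$.

\begin{lem}\label{plucker}
Let $0\le j\le k-1$. The Pl\"ucker coordinates of $F_{2j+1}$ have the same
linear span as the monomials $c_S$, $|S|=j$. Those of $F'_{2j+1}$ have the
same span as
$$c_S\ \ (|S|=j+1),\qquad \alpha c_S,\ \beta c_S\ \ (|S|=j),\qquad
\alpha^2c_S\ \ (|S|=j-1),$$
where the monomials containing $\alpha$ are omitted if $N$ is odd.
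\end{lem}

\begin{proof}
After division by $P$, the space $V$ has the basis consisting of
$1,x,\dots,x^k$ and the fractions $1/(x-z_i)$. We have
$$x^dr\equiv\alpha x^{d+1}+\beta x^d+\sum_i\frac{c_iz_i^d}{x-z_i}
\pmod{\Pi_{d-1}}.$$
The space $F_{2j+1}$ becomes the sum of $\Pi_j$ and the span of $x^dr$,
$d<j$. Its nonzero Pl\"ucker coordinates are, up to sign, the maximal
minors of $(c_iz_i^d)_{d<j}$. Each is $c_S$ times a nonzero Vandermonde
determinant.

The space $F'_{2j+1}$ becomes the sum of $\Pi_{j-1}$ and the span of
$x^dr$, $d\le j$. Here we need the maximal minors of the matrix with the
columns $(c_iz_i^d)_{d\le j}$, $(0,\dots,0,\alpha)$ and
$(0,\dots,0,\alpha,\beta)$; for $j=0$ the last two are $(\alpha)$ and
$(\beta)$. Up to nonzero constant factors, the minors using neither, the
first, the second, or both of the last two columns are $c_S$,
$\alpha c_S$, $(\beta+\mathrm{const}\cdot\alpha)c_S$ and $\alpha^2c_S$,
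with $S$ of the stated sizes.
\end{proof}

Embed $U$ in a product of Grassmannians by means of the subspaces
$F_{2j+1}$, $F'_{2j+1}$, $F_{2j+2}$, $0\le j\le k-1$; note that
$F'_1=[W]$. Let $X$ be the closure of $U$. It is a projective variety of
dimension $k$, and $\dim(X\setminus U)<k$. For each $\ell\in H$, the
determinant $E_j$ extends to a section of the line bundle
$$\mathcal L_j=\det F_{2j+1}^*\otimes\det(F'_{2j+1})^*$$
on $X$, and $D_j$ extends to a section of $(\det F_{2j}^*)^{\otimes2}$.

We use Bernstein's theorem~\cite{Be}: the number of common zeros in
$(\C^*)^k$ of $k$ generic Laurent polynomials with given supports is the
mixed volume of their Newton polytopes.

\begin{lem}\label{inter}
The intersection number $c_1(\mathcal L_0)\cdots c_1(\mathcal L_{k-1})$
on $X$ equals $\nu_e(n)$.
\end{lem}

\begin{proof}
The bundle $\mathcal L_j$ is generated by products of Pl\"ucker
coordinates. Choose a generic combination of these products for each $j$.
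The resulting $k$ sections have no common zeros on $X\setminus U$ and meet
transversally in $U$. By Lemma \ref{plucker} and Bernstein's theorem, the
intersection number is the mixed volume of the polytopes
$\Delta_j(I)+Q_j$, where $Q_j$ is the Newton polytope of the second list of
monomials. If $N$ is odd, then $Q_j=\Delta_{j+1}(J)$ and we are done.

Let $N$ be even. For $p\in[0,1]^I$ put $\theta_j(p)=1-|\sum p_i-j|$. Use
as coordinates the exponent $p$ of $c$ and the exponent $h$ of $\beta$.
The slices of a cube between consecutive integer levels of $\sum p_i$ have
integer vertices, so
$$Q_j=\{(p,h):p\in[0,1]^I,\ 0\le h\le\theta_j(p)\}.$$
On the other hand, the map $(p,p_a,p_b)\mapsto(p,(p_b-p_a)/2)$ preserves
the lattice volume on $\R^J_0$, fixes $\Delta_j(I)$, and takes
$\Delta_{j+1}(J)$ to
$$\widetilde Q_j=\{(p,h):p\in[0,1]^I,\ |h|\le\theta_j(p)/2\}.$$
For any $t_j\ge0$, the bodies $\sum t_j(\Delta_j(I)+Q_j)$ and
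$\sum t_j(\Delta_j(I)+\widetilde Q_j)$ have the same projection to $\R^I$.
Their fibers over a point are $[0,\Theta]$ and $[-\Theta/2,\Theta/2]$,
with the same $\Theta$. Hence their volumes agree, and so do the mixed
volumes.
\end{proof}

\begin{lem}\label{regular}
Fix any point of $X$, and regard $E_0,D_1,E_1,D_2,\dots,E_{k-1},D_k$ as
homogeneous polynomials in $\ell$. The common zero set of any $q$ of them
has codimension at least $q$ in $H$.
\end{lem}

\begin{proof}
The $d$-th polynomial in the list is the determinant of the pairing
$\ell(fg)$ between two fixed $d$-dimensional spaces of polynomials. Choose
distinct generic points $\xi_1,\dots,\xi_{2k}\in\C$. Then, for each $d$,
evaluation at any $d$ of these points maps both spaces isomorphically onto
$\C^d$. Let $H_0\subset H$ be the $2k$-dimensional space of functionals
$f\mapsto\sum t_if(\xi_i)$. If exactly $d\ge1$ of the $t_i$ are nonzero,
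then the $d$-th polynomial equals their product times two nonzero
evaluation determinants.

So the common zero set of all $2k$ polynomials is a cone which meets $H_0$
only at the origin. Its codimension is therefore at least $2k$. Omitting
one homogeneous equation lowers the codimension by at most one.
\end{proof}

\begin{thm}\label{mv}
A generic response has exactly $\nu_e(n)$ equivalence classes of
realizations.
\end{thm}

\begin{proof}
A generic element of $H$ is a combination of $N$ point evaluations, by
Gaussian quadrature. So the map from $\mathcal R$ to the pairs $(P,[\ell])$
is dominant. The set of pairs with exactly $\nu_e(n)$ solutions is
constructible. By Lemma \ref{bij}, it suffices to prove that this set is
dense. Fix a generic $P$. Then $P$ has distinct roots, and Lemma \ref{bij}
applies to $(P,\ell)$ for generic $\ell$.

Let $Z\subset X\times H$ be the scheme $E_0=\dots=E_{k-1}=0$. Applying
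Lemma \ref{regular} to the fibers over $X$, we see that
$\dim Z\le\dim H$. We also see that the part of $Z$ over $X\setminus U$,
and the part where some $D_j$ vanishes, have dimension less than $\dim H$.
So, for generic $\ell$, the fiber $Z_\ell$ is finite, lies in $U$, and
consists of solutions. It contains all solutions, because $D_k\ne0$ implies
that $g_1,\dots,g_{2k}$ are independent and define a point of $X$. By Lemma
\ref{inter}, the length of $Z_\ell$ is $\nu_e(n)$.

It remains to show that $Z_\ell$ is reduced. Near its points, $Z$ is given
by the equations $\ell(p_jw_j)=0$. When $W$ is fixed and $\ell$ varies, the
variations of $p_j$ and $w_j$ lie in $F_{2j}$, which is orthogonal to both
vectors. So the derivative of $\ell(p_jw_j)$ in a direction
$\dot\ell\in H$ is $\dot\ell(p_jw_j)$. These $k$ linear forms are
independent by Lemma \ref{bij}. Thus $Z$ is smooth over a dense open subset
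of $H$. By Sard's theorem, its generic fiber is reduced.
\end{proof}

\section{The number of complex realizations}

In this section, we compute the three sequences $\nu_0,\nu_1,\nu_2$
together and obtain the answer to Problem \ref{count}.

\begin{lem}\label{rec}
We have $\nu_0(1)=\nu_1(0)=\nu_2(0)=1$ and
\begin{align*}
\nu_0(n)&=\sum_{s=1}^{n-1}\binom{n-1}s\nu_0(s)\,\nu_0(n-s),&&n\ge2,\\
\nu_1(n)&=\sum_{s=1}^{n}\binom ns\nu_0(s)\,\nu_1(n-s),&&n\ge1,\\
\nu_2(n)&=\nu_1(n)+\sum_{s=1}^{n}\binom ns\nu_0(s)\,\nu_2(n-s),&&n\ge1.
\end{align*}
\end{lem}

\begin{proof}
The initial values follow from the normalization. Let $d=|J|-1$. We use
the standard formula \cite[Chapter 7, \S4]{CLO}
$$\MV(R_0,\dots,R_{d-1})=\sum_w h(w)\,\MV(R_1^w,\dots,R_{d-1}^w).$$
Here $w$ runs over the primitive integer linear forms on $\R^J_0$, $h$ is
the support function of a translate of $R_0$ lying in $\R^J_0$, and $R_j^w$
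is the face on which $w$ is maximal. The mixed volumes on the right are
normalized by the lattice in $\ker w$.

Regard $w$ as a function on $J$ modulo constants. On each $R_j^w$, the sum
of the coordinates over a level set of $w$ is constant. If $w$ has more
than two level sets, all these faces are parallel to a space of dimension
less than $d-1$, and the term vanishes. So we may assume that $w$ is the
indicator function of a nonempty proper subset $S\subset J$.

Translate $R_0=\Delta_1(J)$ so that its vertex $i$ is at the origin, where
$i=1$ if $e=0$ and $i=a$ otherwise. Then $h(w)=0$ if $i\in S$, and $h(w)=1$
if $i\notin S$. Assume the latter, and let $s=|S|$. For $J'\subset J$ and
$s'=|S\cap J'|$, the face of $\Delta_j(J')$ is $\Delta_j(S\cap J')$ if
$j\le s'$, and a translate of $\Delta_{j-s'}(J'\setminus S)$ if $j\ge s'$.
Note also that $-\Delta_j(J')$ is a translate of $\Delta_{|J'|-j}(J')$.
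In particular,
\begin{equation}\label{reflect}
\MV\big(\Delta_j(S)+\Delta_{j+1}(S):1\le j\le s-1\big)=\nu_0(s).
\end{equation}

\textbf{Case 1:} $S\subset I$. The faces with $1\le j\le s-1$ are the
polytopes in \eqref{reflect}, and they are parallel to $\R^S_0$. For
$j\ge s$, the face is a translate of
$\Delta_{j-s}(I\setminus S)+\Delta_{j-s+1}(J\setminus S)$. Since
$\ker w=\R^S_0\oplus\R^{J\setminus S}_0$, compatibly with the lattices, the
term is $\nu_0(s)\nu_e(n-s)$.

\textbf{Case 2:} $b\in S$ and $s\ge2$. The faces with $s-1\le j\le d-1$ are
parallel to $\R^{J\setminus S}_0$. There are $|J\setminus S|$ of them,
which exceeds the dimension of this space. The term vanishes.

\textbf{Case 3:} $S=\{b\}$. The faces are translates of
$\Delta_j(I)+\Delta_j(I\cup\{a\})$, $1\le j\le n$. Their negatives are
translates of the polytopes defining $\nu_1(n)$, so the term is $\nu_1(n)$.

Summation over $S$ gives the three formulas.
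\end{proof}

\begin{cor}\label{values}
With $(-1)!!=0!!=1$, we have
$$\nu_0(n)=(2n-3)!!,\qquad\nu_1(n)=(2n-1)!!,\qquad\nu_2(n)=(2n)!!.$$
\end{cor}

\begin{proof}
Let $\varphi_e=\sum\nu_e(n)z^n/n!$, where the sum for $e=0$ starts at
$n=1$. Lemma \ref{rec} says that
$$\varphi_0'=1+\varphi_0\varphi_0',\qquad
\varphi_1=1+\varphi_0\varphi_1,\qquad
\varphi_2=\varphi_1+\varphi_0\varphi_2.$$
Hence $\varphi_0=1-(1-2z)^{1/2}$, $\varphi_1=(1-2z)^{-1/2}$ and
$\varphi_2=(1-2z)^{-1}$.
\end{proof}

Since $N=2n+e$ in Theorem \ref{mv}, we have proved the following.

\begin{thm}\label{main}
For every $N\ge3$, a generic response has exactly $(N-2)!!$ equivalence
classes of complex realizations on $\Gamma_N$.
\end{thm}

The first values are listed in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$N$&4&5&6&7&8&9&10&11&12&13&14\\
\hline
classes&2&3&8&15&48&105&384&945&3840&10395&46080\\
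\hline
\end{tabular}
\smallskip
\caption{Reduced orders of $\Gamma_N$ for $4\le N\le14$.}
\label{tab}
\end{table}

\section{Lower bounds for odd $N$}

In this section, we reduce Problem \ref{real} to generic responses, for
any $N$, and then solve it for odd $N$ by parity.

\begin{lem}\label{dense}
Every real admissible matrix $A$ is a limit of real admissible matrices
$A_q$ with generic responses. If, for such a sequence, each $Y_{A_q}$ has a
real realization, then so does $Y_A$.
\end{lem}

\begin{proof}
Starting with $f_1=e_1$, we choose real orthonormal vectors
$f_1,\dots,f_k$ such that, for $1\le i<k$,
$$Af_i\in\Span(f_1,\dots,f_{i+1}),\qquad
f_{i+1}\perp A^de_N\quad\text{for }d<k-i.$$
By admissibility, $f_1\perp A^de_N$ for $d<k$. If
$Af_i\notin\Span(f_1,\dots,f_i)$, orthonormalization of $Af_i$ gives a
suitable $f_{i+1}$. Otherwise $f_{i+1}$ has to satisfy only $k<N$ linear
conditions. Complete these vectors to an orthonormal basis ending with
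$e_N$. In this basis, $A$ belongs to the linear space $\mathcal A$ of
symmetric matrices with $A_{il}=0$ for $i<k$ and $l>i+1$.

All matrices in $\mathcal A$ are admissible. Those with a generic response
form a Zariski open subset. It is not empty, because the real points of
$\mathcal R$ with positive $\mu_i$ are Zariski dense, and each of them
comes from a matrix in $\mathcal A$ by the construction above. So this
subset is dense among the real points of $\mathcal A$. This proves the
first statement.

A real realization of $Y_{A_q}$ has the same eigenvalues as $A_q$. Hence
these realizations are bounded, and any limit point of them realizes $Y_A$.
\end{proof}

\begin{thm}\label{odd}
If $N$ is odd, every real response has a real realization on $\Gamma_N$.
\end{thm}

\begin{proof}
By Lemma \ref{dense}, we may assume that the response is generic. Since
$P$ and $\ell$ are real, the set of solutions is invariant under complex
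conjugation. Its cardinality $(N-2)!!$ is odd, so there is a solution with
real $W$. The $\lambda_i$ are real and the $\mu_i$ in \eqref{form} are
positive, so the scalar product is positive definite on real polynomials.
The basis constructed in Lemma \ref{bij} is therefore real.
\end{proof}

\section{Lower bounds for even $N$}

In this section, $N=2n+2$. The number of solutions is now even, so parity
gives nothing. The first of the equations \eqref{ladder}, however, says
that $f_2$ is a principal axis of a quadratic form on a plane. When the two
axes can be told apart globally, the real equation splits into two, and
each of them leads to an odd intersection number.

\begin{defn}\label{sep}
Let $A$ be a real admissible matrix, $u=e_1$ and $v=e_N$. Suppose that
$Au\notin\R u$, and let $m$ be a unit vector in $\Span(u,Au)$ orthogonal to
$u$. Put
$$K=\Span(u,Au,A^2u,\ v,Av,\dots,A^{n-1}v)^\perp\subset\R^N.$$
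We call $A$ separated if $\ip{Ay}y\ne\ip{Am}m$ for every unit vector
$y\in K$.
\end{defn}

In other words, the form $\ip{Ay}y-\ip{Am}m\ip yy$ is definite on $K$. By
compactness of the unit sphere, separated matrices form an open set among
the real admissible ones.

\begin{thm}\label{even}
The response of a separated matrix has a real realization on $\Gamma_N$.
If the response is generic, it has at least two inequivalent real
realizations, one with $M_{22}>M_{33}$ and one with $M_{22}<M_{33}$.
\end{thm}

\begin{proof}
By Lemma \ref{dense} and openness, it suffices to treat a generic response.
Let $B$ be the closure of the set of complete flags
$F_1\subset\dots\subset F_N=V$ with $[W]\in U$. It is a projective variety
defined over $\R$. A flag of this set is determined by $F_2$, so $B$ is
birational to $\PP(\Pi_k/\C P)=\PP^n$, with coordinates
$\alpha,c_1,\dots,c_n$. Every flag in $B$ satisfies the closed conditions
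\begin{equation}\label{closed}
F_1=\C u,\qquad F_{N-1}=v^\perp,\qquad TF_i\subset F_{i+2},\qquad
F_3\subset\Pi_k.
\end{equation}
By Hironaka's theorem, there is a smooth projective variety $\widetilde B$
with a birational morphism to $B$, both defined over $\R$. We pull all
bundles back to $\widetilde B$, and put $\omega_i=c_1(F_i^*)$.

The Pl\"ucker coordinates of $F_2$ are $\alpha,c_1,\dots,c_n$, and those of
$F_{2j+1}$ are given by Lemma \ref{plucker}. As in Lemma \ref{inter},
$$\omega_2\prod_{j=2}^n(\omega_{2j-1}+\omega_{2j+1})
=\MV\big(\Delta_1(I\cup\{a\}),\ \Delta_{j-1}(I)+\Delta_j(I):2\le j\le n\big).$$
The last $n-1$ polytopes are parallel to $\R^I_0$, and the first has
lattice width one in the remaining direction. By \eqref{reflect}, this
number is $\nu_0(n)=(2n-3)!!$, which is odd. Generic real sections of these
globally generated line bundles meet transversally, hence in an odd number
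of real points. In terms of the Stiefel--Whitney classes of the real
bundles $F_i$ on the closed $n$-dimensional manifold $\widetilde B(\R)$,
this means that
\begin{equation}\label{sw}
w_1(F_2)\,\kappa\ne0,\qquad\text{where}\quad
\kappa=\prod_{j=2}^n\big(w_1(F_{2j-1})+w_1(F_{2j+1})\big).
\end{equation}

A real flag determines orthogonal lines $L_i=F_i\cap F_{i-1}^\perp$. Choose
unit vectors $f_i\in L_i$, with $f_1=u$ and $f_N=v$. By \eqref{closed}, the
matrix $M$ of $T$ in this basis has the given response, and $M_{il}=0$ for
$|i-l|>2$. The entry $M_{2j,2j+1}$ defines a section $s_j$ of
$(L_{2j}\otimes L_{2j+1})^*$, a line bundle with the class
$w_1(F_{2j-1})+w_1(F_{2j+1})$. We need a common zero of $s_1,\dots,s_n$.

Consider the real plane $\Lambda=F_3\cap u^\perp=L_2\oplus L_3$. It
contains $m$, since $Tu\in F_3$. We claim that the form $\ip{Ty}y$ on
$\Lambda$ is not a multiple of $\ip yy$. Suppose that it is, and let
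$y\in\Lambda$ be a unit vector orthogonal to $m$. Then $\ip{Tm}y=0$ and
$\ip{Ty}y=\ip{Tm}m$. So $y$ is orthogonal to $u,m,Tm$, hence to
$u,Tu,T^2u$. Since $y\in\Pi_k$, formula \eqref{deg} shows that $y$ is also
orthogonal to $v,Tv,\dots,T^{n-1}v$. Thus $y\in K$, which is impossible for
a separated matrix.

Consequently, $\Lambda$ is the orthogonal sum of two continuous line
bundles $\eta_+$ and $\eta_-$, the principal axes with the larger and the
smaller eigenvalue. They depend only on $F_3$. Let $B'$ be the image of $B$
under the map which keeps only the subspaces of odd dimension. By Lemma
\ref{plucker}, these subspaces depend only on $[c_1:\dots:c_n]$ when
$[W]\in U$. So $\dim B'\le n-1$, and $H^n(B'(\R);\mathbb Z/2)=0$ because
$B'(\R)$ can be triangulated. The classes $w_1(\eta_\pm)$ and $\kappa$ are
pulled back from $B'(\R)$. Therefore $w_1(\eta_\pm)\,\kappa=0$.

The scalar product defines a section $\sigma$ of $(L_2\otimes\eta_-)^*$.
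Then $(\sigma,s_2,\dots,s_n)$ is a section of a bundle of rank $n$ whose
top Stiefel--Whitney class is
$$\big(w_1(F_2)+w_1(\eta_-)\big)\kappa=w_1(F_2)\,\kappa.$$
By \eqref{sw}, this section has a zero. At that point $L_2=\eta_+$ and
$L_3=\eta_-$, so $s_1=0$ and $M_{22}>M_{33}$. Exchanging $\eta_+$ and
$\eta_-$ gives a realization with $M_{22}<M_{33}$.
\end{proof}

\begin{cor}\label{six}
For $N=4$ and $N=6$, every real response has a real realization on
$\Gamma_N$.
\end{cor}

\begin{proof}
By Theorem \ref{even} and the proof of Lemma \ref{dense}, it suffices to
show that separated matrices are dense among the real points of
$\mathcal A$. If the $n+3$ vectors in Definition \ref{sep} are independent,
then $\dim K=n-1\le1$. For $N=4$ nothing more is required, and for $N=6$ we
need the nonvanishing of one rational function of $A$. These conditions
are Zariski open. They hold for a tridiagonal matrix with nonzero
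off-diagonal entries and $A_{22}\ne A_{44}$, since then $m=\pm e_2$ and
$K=0$ or $K=\R e_4$.
\end{proof}

\begin{rem}
Separated matrices exist for every even $N$. Let $A$ be real and
admissible, with $Au\notin\R u$, and let $A_\tau=A+\tau mm^\top$. Since $m$
is orthogonal to $v,\dots,A^{n-1}v$, the matrix $A_\tau$ is admissible and
has the same $m$ and $K$. The form $\ip{A_\tau y}y$ on $K$ does not depend
on $\tau$, while $\ip{A_\tau m}m=\ip{Am}m+\tau$. So $A_\tau$ is separated
for all $\tau$ outside a compact interval. For $N\ge8$ we have
$\dim K\ge2$, and this interval can have positive length. Theorem
\ref{even} says nothing about its interior.
\end{rem}

\section{Synthesis by plane rotations}

In this section, we apply Theorem \ref{main} to the usual method of
synthesis~\cite{Ca}. It starts with a matrix whose entries are obtained
from the poles and residues of $Y$ by arithmetic operations and square
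roots. It then applies a fixed sequence of plane rotations, each chosen to
annihilate one entry. The sine and cosine of each angle are again obtained
by square roots. The following theorem rules out every procedure of this
kind for the extended box, even one that uses the transmission zeros.

\begin{thm}\label{sqrt}
Let $N=5$ or $N\ge7$. The entries of a realization of a generic response
cannot all be expressed through the coefficients, the poles and the
transmission zeros of the response by arithmetic operations and square
roots.
\end{thm}

\begin{proof}
Let $\mathbb L$ be the field of rational functions on $\mathcal M$, and let
$\mathbb K_0\subset\mathbb L$ be generated over $\C$ by the coefficients of
the expansion of $Y_M$ at infinity. It contains the coefficients of $\chi$
and $P$. Let $\mathbb K$ be the splitting field of $\chi P$ over
$\mathbb K_0$. We have to show that $[\mathbb L\mathbb K:\mathbb K]$ is not
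a power of two. Since generic responses have realizations, a generic point
of $\mathcal M$ has a generic response. So Theorem \ref{main} gives
$[\mathbb L:\mathbb K_0]=2^{N-2}(N-2)!!$.

We claim that the index in $S_N\times S_n$ of the Galois group $G$ of
$\chi P$ over $\mathbb L$ is a power of two. The group $G$ contains the
monodromy group of any linear subfamily of $\mathcal M$ whose generic
member has a regular response and simple transmission zeros. Take the
matrices supported on the diagonal and on the spanning path
$$2n,\ 2n-2,\ \dots,\ 2,\ 1,\ 3,\ \dots,\ 2k-1,\ N.$$
They are tridiagonal in this order. By Cramer's rule, $P$ is the
characteristic polynomial of the block on $\{2,4,\dots,2n\}$. Let $Q$ be
that of the complementary block, which has size $k+1$. Let $P_1$ and $Q_1$
be the characteristic polynomials of these two blocks with the vertices $2$
and $1$ deleted, and put $R=M_{12}^2Q_1$. Then
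$$\chi=PQ-P_1R.$$
The continued fractions of $P_1/P$ and $R/Q$ show that the coefficients of
$P,P_1,Q,R$, apart from the leading ones of $P,P_1,Q$, are birational
coordinates on the space of diagonal entries and squared off-diagonal
entries.

For coprime $P$ and $P_1$, the affine map $(Q,R)\mapsto\chi$ is onto the
monic polynomials of degree $N$: choose $R\in\Pi_{n-1}\subset\Pi_k$ with
$P_1R\equiv-\chi\pmod P$, and divide to find $Q$. Hence the field of
coefficients of $P,P_1,Q,R$ is purely transcendental over the field of
coefficients of a generic pair $(\chi,P)$. The Galois group of $\chi P$
over it is thus $S_N\times S_n$. The matrix entries are obtained by
adjoining square roots, which leaves a subgroup whose index is a power of
two. This proves the claim.

Write $|G|=2^{-t}N!\,n!$. Then
$$[\mathbb L\mathbb K:\mathbb K]
=\frac{|G|\,[\mathbb L:\mathbb K_0]}{[\mathbb K:\mathbb K_0]}
=2^{N-2-t}\,(N-2)!!\;\frac{N!\,n!}{[\mathbb K:\mathbb K_0]}.$$
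The last fraction is an integer. For $N=5$ and $N\ge7$, the number
$(N-2)!!$ is divisible by $3$, and hence so is
$[\mathbb L\mathbb K:\mathbb K]$.
\end{proof}

\end{document}
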